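\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SC}{\textnormal{\textsc{StreamingCycles}}}
\newcommand{\Index}{\textnormal{\textsc{Index}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bool}{\{0,1\}}

\title{A Short Proof of the Factorial Lower Bound for \textsc{StreamingCycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \SC{} problem, the edges of $n/\ell$ disjoint cycles of length $\ell$
arrive in random order, each carrying a random bit, and the goal is to report
the parity of any one cycle. Chiplunkar, Kallaugher, Kapralov and Price
[FOCS'22] showed that this takes messages of
$\min(\ell^{\Omega(\ell)},n^{1-\eps})$ bits. Their proof uses hypercontractivity
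and a recurrence over all multisets of component sizes.

We give a short elementary proof. An edge that arrives before both of its
neighbors hides an instance of \Index{}, and all but an $\ell^{-\Omega(\ell)}$
fraction of arrival orders have many such edges. The argument also sharpens the
bound to $\min(\ell^{(1-o(1))\ell},n^{1-\eps})$, which has the optimal constant in
the exponent of $\ell$.
\end{abstract}

\section{Introduction}

A random edge order lets a streaming algorithm explore a graph locally. The
algorithm samples some vertices and grows a neighborhood around each, hoping that
the edges it needs will arrive in a convenient order. This gives small space
algorithms for property testing and for counting connected
components~\cite{MMPS17,PS18}, at a cost at least exponential in the size of the
neighborhood explored. Peng and Sohler~\cite{PS18} conjectured that an exponential
cost is unavoidable for counting components. Chiplunkar, Kallaugher, Kapralov and
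Price~\cite{CKKP22} captured the difficulty of such exploration in a communication
problem, and proved a factorial lower bound for it.

\paragraph{The \SC{} problem.}
The edges of $n/\ell$ disjoint cycles of length $\ell$, on randomly labeled
vertices, are written on a public board in random order. When the $t$-th edge
appears, player $t$ privately receives a random bit for it and passes a $c$-bit
message to player $t+1$. The last player has to name a cycle and give the sum
modulo $2$ of its bits. For large $n$, following $O(\ell!)$ sampled edges as they
grow into paths is enough~\cite{CKKP22}. We give a new proof that one cannot do
much better.

\begin{theorem}[Main result; informal version of Theorem~\ref{thm:main}]
For every constant $\eps>0$, solving $\SC(n,\ell)$ with probability $2/3$ requires
messages of $\min(\ell^{(1-o(1))\ell},n^{1-\eps})$ bits.
\end{theorem}

This implies the main theorem of~\cite{CKKP22} (Theorems~1.1 and~4.1 there), which
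has $\ell^{\Omega(\ell)}$ in place of $\ell^{(1-o(1))\ell}$. That paper obtains its
bounds for component collection and random walk generation from the theorem by
reductions, which we do not repeat.

\paragraph{Relation to the original proof.}
The proof in~\cite{CKKP22} follows, through the whole stream, the Fourier mass on
unions of components with each possible multiset of sizes. It needs
hypercontractivity, high probability estimates for the rates at which paths extend
and merge, an induction over multisets, and a separate argument for the end of the
stream. We need none of these. Our only outside tools are Pinsker's inequality and
basic properties of mutual information. The proof also treats all
$4\le\ell\le n/2$ at once, whereas the main lemma of~\cite{CKKP22} assumes
$\ell=O(\log n)$.

\subsection{Related work}

As far as we know, \cite{CKKP22} contains the only earlier proof of the theorem.
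It builds on the Fourier-analytic method of~\cite{KKL88,GKK07,VY11}. We keep three
of its ideas: measuring progress by squared biases of parities, the independence of
different parts of the input given the messages between them, and the heuristic
from its overview that a cycle either grows from few ``seeds'', which is unlikely,
or from many, which are hard to remember together. Our contribution is a direct way
to turn that heuristic into a proof. A swapping argument also appears there, where
it is used to bound merge probabilities.

Assadi and Sundaresan~\cite{AS23} settled the conjecture of~\cite{PS18} with a
$2^{\Omega(\ell)}$ bound for a gap cycle counting problem with
$\ell=\Theta(\log n)$, and Voronova~\cite{Vor26} extended this to quantum
algorithms. Like us, they find an XOR of hard pieces that survives the random
order. They work with two players and use hypercontractivity, and their bounds are
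not factorial.

Our Lemma~\ref{lem:xor} is a simple one-pass relative of the streaming XOR lemma of
Assadi and N~\cite{AN21}, and we claim no novelty for it. Its indices are revealed
as in the \textsc{Chain} problem of~\cite{CDK19}. Its one-stage case is the usual
entropy bound for \Index{}, or equivalently the entropy proof of the level-one
inequality~\cite{IMR14}.

\section{Warm-up: the XOR of several \Index{} instances}\label{sec:warmup}

Suppose that $h$ random strings arrive one after another. Once the $j$-th string
has been compressed into a $c$-bit message, a random index into it is announced.
The following lemma says that each string contributes its own factor to the squared
bias of the product of the selected signs.

\begin{lemma}\label{lem:xor}
Let $A_1,\dots,A_h$ be nonempty finite sets. Let $Y_j\in\{\pm1\}^{A_j}$ and
$J_j\in A_j$, for $j\in[h]$, be uniform and mutually independent. Let $W_0$ be
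constant, and let $W_j\in\bool^c$ be a function of
$(W_{j-1},Y_j,J_1,\dots,J_{j-1})$. Then, with $J=(J_1,\dots,J_h)$,
\[
\E\Bigg[\,\E\bigg[\prod_{j=1}^hY_j(J_j)\,\bigg|\,W_h,J\bigg]^2\Bigg]
\le\prod_{j=1}^h\frac{2c}{|A_j|}.
\]
\end{lemma}

\begin{proof}
If $Y$ is uniform on $\{\pm1\}^A$ and $W$ is a $c$-bit function of $Y$, then,
measuring information in nats,
\begin{equation}\label{eq:index}
\sum_{f\in A}\E\big[\E[Y(f)\mid W]^2\big]
\le2\sum_{f\in A}I(Y(f);W)\le2I(Y;W)\le2c.
\end{equation}
The first step is Pinsker's inequality: a sign of mean $\gamma$ has divergence at
least $\gamma^2/2$ from a uniform sign. The second uses the independence of the
coordinates of $Y$.

Let $H_j=(W_1,J_1,\dots,W_j,J_j)$. Conditioning on $H_h$ puts one constraint on each
string separately, namely that $Y_j$ takes $W_{j-1}$ to $W_j$ given
$J_1,\dots,J_{j-1}$. So the strings remain independent, and
\[
\E\bigg[\prod_jY_j(J_j)\,\bigg|\,H_h\bigg]=\prod_j\gamma_j,
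\]
where $\gamma_j$ is the average of $y(J_j)$ over the strings $y$ that satisfy the
$j$-th constraint. Note that $\gamma_j$ is a function of $H_j$. Given $H_{j-1}$,
both $Y_j$ and $J_j$ are still uniform and independent, and $W_j$ is a function of
$Y_j$ alone. Hence~\eqref{eq:index} gives $\E[\gamma_j^2\mid H_{j-1}]\le2c/|A_j|$.
Applying this for $j=h,\dots,1$ yields $\E\prod_j\gamma_j^2\le\prod_j2c/|A_j|$.
Finally, by Jensen's inequality, conditioning on $(W_h,J)$ instead of $H_h$ cannot
increase the second moment.
\end{proof}

\section{Technical Overview}

\paragraph{A seed is an \Index{} instance.}
Fix a cycle $C$, and call an edge of $C$ a \emph{seed} if it arrives before both of
its neighbors. Consider the window of time between the arrivals in $C$ just before
and just after a seed. Many edges of other cycles also arrive in this window and
are still isolated when it ends. Until then, nothing on the board distinguishes the
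seed from these decoys. So the seed is a uniformly random index into their bits,
announced too late to help. Seeds with disjoint windows put us in the setting of
Lemma~\ref{lem:xor}. Up to factors polynomial in $\ell$, each of them multiplies
the squared bias of the parity of $C$ by $c/n$.

\paragraph{Two kinds of cycles.}
Let $k\approx2/\eps$ and $c\le n^{1-\eps}$. A cycle with at least $4k$ seeds has $k$
seeds with disjoint windows, and so has squared bias about $(c/n)^k\le n^{-2}$. This
is negligible even when summed over all cycles. Only about a $(8k)^\ell/\ell!$
fraction of cycles have fewer seeds. These still have one seed, their earliest
edge, so their squared bias is at most about $c/n$. The total over all cycles is
then about $c\,(8k)^\ell/\ell!$, which is small unless $c$ is factorial in $\ell$.

To keep the polynomial factors harmless when $\ell$ is large, we run this argument
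on a segment of $L=\min(\ell,\lceil\log_2n\rceil)$ edges of the cycle.

\section{Lower Bound}

\begin{theorem}[\SC{} Lower Bound]\label{thm:main}
For every $\eps\in(0,1)$ there is an $n_0$ such that the following holds for all
$n\ge n_0$ and all divisors $\ell$ of $n$ with $4\le\ell\le n/2$. Any protocol with
$c$-bit messages that solves $\SC(n,\ell)$ with probability at least $2/3$ has
\[
c\ge\min\Big(\big(\eps\ell/1000\big)^{\ell},\;n^{1-\eps}\Big).
\]
\end{theorem}

The condition $\ell\le n/2$ only excludes the case of a single cycle, where a
one-bit running parity solves the problem. We define the problem formally in
Section~\ref{sec:problem} and count seeds in Section~\ref{sec:seeds}. The main
lemma is proved in Section~\ref{sec:mainlemma}, and the theorem in
Section~\ref{sec:proof}.

\subsection{The \SC{} problem}\label{sec:problem}

Let $G$ be a fixed disjoint union of $n/\ell\ge2$ directed cycles of length $\ell$
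on the vertex set $[n]$. The \emph{neighbors} of an edge are the two edges that
share a vertex with it.

\paragraph{The input.}
Draw, all independently, a uniform permutation $\sigma$ of $[n]$, a uniform
\emph{time} $\tau(e)\in[0,1]$ for each edge $e$, and a uniform $X\in\bool^n$. Write
$\omega=(\sigma,\tau)$, and ignore ties, which have probability zero. The edges
arrive in order of their times, hence in uniformly random order. When $(u,v)$
arrives, $(\sigma(u),\sigma(v))$ is appended to the board. The $t$-th edge to arrive
carries the bit $X_t$.

\paragraph{The players.}
Player $t$ acts at the time of the $t$-th arrival, and sees the board so far, $X_t$
and a message $M_{t-1}\in\bool^c$, where $M_0$ is constant. For $t<n$ the player
sends $M_t\in\bool^c$. Player $n$ outputs a vertex label and a bit, and succeeds if
the bit is the parity of the cycle containing that label. By averaging over their
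coins, we may assume that the players are deterministic.

\paragraph{Biases.}
For a cycle $C$ of $G$, let $\chi_C=1$ if the bits on $C$ have even sum and
$\chi_C=-1$ otherwise. Define
\[
\beta_C=\E[\chi_C\mid\omega,M_{n-1},X_n].
\]
The triple $(\omega,M_{n-1},X_n)$ determines the output and the cycle it refers to.
Given this triple, the output is therefore correct with probability at most
$(1+\max_C|\beta_C|)/2$. So a protocol that succeeds with probability at least $2/3$
has
\begin{equation}\label{eq:success}
\E\sum_C\beta_C^2\ge\Big(\E\max_C|\beta_C|\Big)^2\ge\frac19.
\end{equation}

\subsection{Segments and seeds}\label{sec:seeds}

Fix an integer $L$ with $4\le L\le\ell$.

\begin{definition}
A \emph{segment} is a list $P=(g_1,\dots,g_L)$ of consecutive edges of a cycle of
$G$. There are $n$ segments, one starting at each edge. An edge of $P$ has
\emph{rank} $r$ if it is the $r$-th edge of $P$ to arrive, and the \emph{order} of
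$P$ is the list of the ranks of $g_1,\dots,g_L$. The edge $g_i$ is a \emph{seed} of
$P$ if $1<i<L$ and $g_i$ arrives before both $g_{i-1}$ and $g_{i+1}$.
\end{definition}

The order of a segment is a uniform permutation of $[L]$, and it determines the
seeds.

\begin{lemma}\label{lem:seeds}
For every integer $k\ge1$, a segment has fewer than $4k$ seeds with probability at
most $(8k)^L/L!$.
\end{lemma}

\begin{proof}
Cut such an order just before each seed. This leaves at most $4k$ pieces. No piece
has an interior local minimum, so each is an increasing run followed by a
decreasing run. The order thus consists of $8k$ possibly empty runs, alternately
increasing and decreasing. It is determined by specifying which run contains each
of the $L$ ranks, so there are at most $(8k)^L$ such orders.
\end{proof}

\subsection{Main lemma (Lemma~\ref{lem:main})}\label{sec:mainlemma}

\begin{lemma}\label{lem:main}
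Let $P$ be a segment of a cycle $C$, and let $h\ge1$. Let $\rho$ be an order in
which the edges of ranks $r_1<\dots<r_h$ are seeds, where $r_{j+1}\ge r_j+2$ for all
$j<h$ and $r_h\le L-2h-1$. Then
\[
\E\big[\beta_C^2\mid P\text{ has order }\rho\big]\le\Big(\frac{20hcL^3}{n}\Big)^h.
\]
\end{lemma}

\begin{proof}
Condition throughout on the order $\rho$. Let $s_1<\dots<s_L$ be the times of the
edges of $P$, and let $s_0=0$. Let $e_j$ be the seed of rank $r_j$, and define its
\emph{window} to be
\[
(a_j,b_j)=(s_{r_j-1},\,s_{r_j+1}).
\]
The windows are disjoint, and $e_j$ is the only edge of $P$ that arrives in the
$j$-th one.

\paragraph{Decoys.}
The cycles other than $C$ contain $(n/\ell-1)\lfloor\ell/3\rfloor\ge n/10$
edge-disjoint triples of consecutive edges. Fix such triples, and fix disjoint sets
$F_1,\dots,F_h$, each consisting of $m=\lfloor n/(10h)\rfloor$ of their middle
edges. Let
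\[
A_j=\{e_j\}\cup\big\{f\in F_j:\ \tau(f)\in(a_j,b_j)\text{ and both neighbors of $f$
arrive after }b_j\big\}.
\]
Every edge of $A_j$, including $e_j$, arrives in the $j$-th window, and its
neighbors arrive at time $b_j$ or later. Two seeds are never neighbors, and neither
are two middle edges, so the edges of $A_1\cup\dots\cup A_h$ are pairwise
vertex-disjoint. We will show that
\begin{equation}\label{eq:planted}
\E\big[\beta_C^2\mid A_1,\dots,A_h\big]\le\prod_{j=1}^h\frac{2c}{|A_j|}.
\end{equation}

\paragraph{Swapping seeds with decoys.}
Condition also on the sets $A_1,\dots,A_h$. For $f\in A_j$, to \emph{swap} $e_j$
with $f$ is to exchange their times, the labels of their tails, and the labels of
their heads. (If $f=e_j$, nothing happens.) This is an involution that permutes the
coordinates of $\omega$, so it preserves the unconditional distribution of
$\omega$. It moves only the times of $e_j$ and $f$, and both stay in the $j$-th
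window. So it changes neither the order of $P$, nor the windows, nor the sets
$A_1,\dots,A_h$. It therefore preserves the conditional distribution of $\omega$ as
well.

Draw $J_j\in A_j$ uniformly and independently, and let $\omega^J$ be the result of
swapping $e_j$ with $J_j$ for every $j$. Then $\omega^J$ has the same distribution
as $\omega$, so it suffices to prove~\eqref{eq:planted} for the protocol run on
$(\omega^J,X)$.

\paragraph{Reduction to Lemma~\ref{lem:xor}.}
Fix $\omega$. For $f\in A_j$ let $Y_j(f)=(-1)^{X_t}$, where $f$ is the $t$-th edge to
arrive under $\omega$. Fix all the remaining bits of $X$. What is still random is
$Y_1,\dots,Y_h$ and $J$, and these are uniform and independent. The times at which
the players act do not depend on $J$. Let $W_j$ be the last message sent strictly
before time $b_j$, and put $W_0=M_0$ and $b_0=0$. We check three facts.
\begin{enumerate}
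\item \emph{$\chi_C=\pm\prod_jY_j(J_j)$, with a fixed sign.} Under $\omega^J$ the
edge $e_j$ takes the place of $J_j$ in the stream. The other edges of $C$ keep their
places and carry fixed bits.

\item \emph{$W_j$ is a function of $(W_{j-1},Y_j,J_1,\dots,J_{j-1})$.} The $i$-th
swap exchanges labels together with times, so the board entries written at times
$\tau(e_i)$ and $\tau(J_i)$ are unchanged. Only the entries of the neighbors of
$e_i$ and $J_i$ can change, and these are written at time $b_i$ or later. Hence the
board before time $b_j$ depends only on $J_1,\dots,J_{j-1}$. Moreover, the only
unfixed bits handed out during $[b_{j-1},b_j)$ are those of $Y_j$.

\item \emph{$(M_{n-1},X_n)$ is a function of $(W_h,J)$.} An edge arrives at time
$b_h$, so $W_h=M_t$ for some $t\le n-1$. All bits handed out from time $b_h$ on are
fixed, and $J$ determines the board.
\end{enumerate}
In this run $\beta_C=\E[\chi_C\mid\omega,J,M_{n-1},X_n]$, because $X$ is independent
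of $(\omega,J)$. By the third fact and Jensen's inequality, its second moment is at
most that of $\E[\chi_C\mid\omega,\text{fixed bits},W_h,J]$. By the first two facts,
Lemma~\ref{lem:xor} bounds the latter by $\prod_j2c/|A_j|$ for every value of
$\omega$ and of the fixed bits. This proves~\eqref{eq:planted}.

\paragraph{Averaging over the decoys.}
Now drop the conditioning on $A_1,\dots,A_h$. Given $s_1,\dots,s_L$, the variables
$|A_j|-1$ are independent binomials with $m$ trials and success probabilities
$p_j=(b_j-a_j)(1-b_j)^2$. Such a binomial satisfies
\[
\E\frac1{|A_j|}=\frac{1-(1-p_j)^{m+1}}{(m+1)p_j}\le\frac{10h}{np_j}.
\]
Since $b_j\le s_{L-2h}$ for every $j$, \eqref{eq:planted} gives
\[
\E\big[\beta_C^2\big]\le\Big(\frac{20hc}{n}\Big)^h\cdot
\E\Bigg[\frac1{(1-s_{L-2h})^{2h}}\prod_{j=1}^h\frac1{s_{r_j+1}-s_{r_j-1}}\Bigg].
\]
The vector $(s_1,\dots,s_L)$ is independent of the order of $P$, and has density
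$L!$ on $\{0<s_1<\dots<s_L<1\}$. The integrand involves neither the variables
$s_{r_j}$ nor the last $2h$ variables. Integrating out $s_{r_j}$ gives the factor
$s_{r_j+1}-s_{r_j-1}$, and integrating out the last $2h$ variables gives
$(1-s_{L-2h})^{2h}/(2h)!$. These cancel all the denominators. The other $L-3h$
variables range over a simplex of volume $1/(L-3h)!$. So the last expectation equals
$L!/\big((2h)!\,(L-3h)!\big)\le L^{3h}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge1$ and $4\le L\le\ell$ be integers, to be chosen at the end. Call a segment
\emph{rooted} if its earliest edge is a seed. Every cycle has a rooted segment,
namely the one whose second edge is the earliest edge of the cycle. Writing $C(P)$
for the cycle containing $P$, we get
\[
\sum_C\beta_C^2\le\sum_P\beta_{C(P)}^2\cdot\mathbf 1[P\text{ is rooted}].
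\]
Fix a segment $P$ and condition on its order. There are two cases in which it can
contribute.
\begin{itemize}
\item $P$ has at least $4k$ seeds. Take the first, third, \dots, $(2k-1)$-th seeds to
arrive. Their ranks differ by at least $2$, and at least $2k+1$ edges of $P$ arrive
after them all. So Lemma~\ref{lem:main} applies with $h=k$.
\item $P$ is rooted and has fewer than $4k$ seeds. Then Lemma~\ref{lem:main} applies
with $h=1$ and $r_1=1$. By Lemma~\ref{lem:seeds}, this case has probability at most
$(8k)^L/L!$.
\end{itemize}
Summing over the $n$ segments and using~\eqref{eq:success},
\[
\frac19\le n\Big(\frac{20kcL^3}{n}\Big)^k+20cL^3\cdot\frac{(8k)^L}{L!}.
\]
One of the two terms is at least $1/18$. As $L!\ge(L/3)^L$, and $360L^3\le13^L$ for
$L\ge4$, it follows that
\begin{equation}\label{eq:general}
c\ge\min\bigg(\frac{n^{1-1/k}}{360kL^3},\;\frac{L!}{360L^3(8k)^L}\bigg)
\ge\min\bigg(\frac{n^{1-1/k}}{360kL^3},\;\Big(\frac{L}{312k}\Big)^L\bigg).
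\end{equation}

Now take $k=\lceil2/\eps\rceil\le3/\eps$ and $L=\min(\ell,\lceil\log_2n\rceil)$, and
let $n$ be large in terms of $\eps$. The first term on the right
of~\eqref{eq:general} is at least $n^{1-\eps}$, and the second is at least
$(\eps L/1000)^L$. If $L=\ell$, this is the claimed bound. Otherwise
$L=\lceil\log_2n\rceil$, so $(\eps L/1000)^L\ge2^L\ge n$ and we get $c\ge n^{1-\eps}$.
\end{proof}

\paragraph{Long cycles.}
Inequality~\eqref{eq:general} holds for every $k\ge1$ and $4\le L\le\ell$. Choosing
$k=\lceil\log_2n\rceil$ and $L=624k$ gives the nearly linear bound
$c=\Omega(n/\log^4n)$ whenever $624\lceil\log_2n\rceil\le\ell\le n/2$.

\end{document}
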